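\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{25mm}
{\Large\bf The Critical Coupling for Two Particles of Any Spin\\[2mm]
In the Quasipotential Approach}\\
\vspace*{8mm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace*{10mm}
\begin{abstract}
The Kadyshevsky equation for two particles of equal mass and arbitrary spin $S$, bound by vector exchange, is studied with all multipole form factors and Wigner rotations retained. We prove that its spectrum is bounded below if and only if the coupling does not exceed $\alpha_c$, the inverse of the largest eigenvalue of an explicit $(2S+1)\times(2S+1)$ matrix. Below $\alpha_c$ there are infinitely many levels, and the lowest is non-degenerate with $J=0$. For every point-like current $\alpha_c=0$. This includes the Dvoeglazov--Khudyakov amplitude for $S=1$ with any dipole and quadrupole moments. For $S=1$ with arbitrary form factors, $\alpha_c$ is given by quadratures.
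\end{abstract}
\end{titlepage}

The $2(2S+1)$-component formalism~\cite{JW} treats a particle of any spin on the pattern of the Dirac theory. In Kadyshevsky's quasipotential approach~\cite{Kad} the momenta stay on the mass hyperboloid, which is a Lobachevsky space. Skachkov~\cite{Sk} wrote the one-boson exchange amplitude of two spinor particles in this geometry. Dvoeglazov and Khudyakov~\cite{DK} did the same for two vector particles and found the same spin structures. They proposed their amplitude as the quasipotential of gluonium. Partial-wave equations were derived in~\cite{DK2}, with one term dropped and with the suggestion that certain operators be replaced by their eigenvalues. The amplitudes were discussed again in~\cite{Dv}. These papers do not settle whether the exact equation has a lowest level, or what that level is.

For one particle in a Coulomb field the exact stability threshold is known for spin $0$~\cite{Herbst} and spin $1/2$~\cite{EPS}. Singular spinless quasipotential equations were studied in~\cite{Gog}, and critical couplings of several two-fermion equations in~\cite{crit}. In light-front dynamics a critical coupling was found for scalar exchange between fermions, while vector exchange was reported to require form factors~\cite{LF}. We know of no exact threshold for the quasipotential of~\cite{DK}, nor of one for a two-body equation with general spin and general form factors. Here we find the threshold for all spins and all form factors, decide the critical case itself, and identify the ground state.

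We set the particle mass equal to one and use the metric $(+,-,-,-)$. Let $o=(1,\vec 0)$, let $L_p$ be the pure boost from $o$ to $p$, and put $\tilde p=(p_0,-\vec p)$, $\hat p=\vec p/|\vec p|$, $d\Omega_p=d^3p/p_0$. The momentum transfer in the Lobachevsky space and the Wigner rotation are
\begin{equation}
\Delta=L_p^{-1}k=(\cosh\chi,\ \vec n\sinh\chi),\qquad R(p,k)=L_\Delta^{-1}L_p^{-1}L_k .
\end{equation}
We write $c=\cosh(\chi/2)$, $s=\sinh(\chi/2)$ and $Q^2=-(p-k)^2=4s^2$. The spin-$S$ representation of $SU(2)$ is $D$, its generators are $\vec S$, and $\Theta=e^{i\pi S_2}$. Thus $\Theta\vec S^{\,*}\Theta^{-1}=-\vec S$ and $\Theta^T=(-1)^{2S}\Theta$. For a unit vector $\vec\nu$, let $\xi_\sigma(\vec\nu)$ be a unit eigenvector of $\vec S\vec\nu$ with eigenvalue $\sigma$, and let $\Pi_\sigma(\vec\nu)$ be the projector on it. Matrix norms are Hilbert--Schmidt norms. The signs $\lesssim$ and $O(\cdot)$ hide constants that depend only on the spin and the current.

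By a {\it current} we mean a continuously differentiable $(2S+1)\times(2S+1)$ matrix function $j^\mu(p,k)$ that is covariant, conserved, Hermitian, of unit charge, and invariant under $P$ and $PT$:
\begin{gather}
j^\mu(\Lambda p,\Lambda k)=\Lambda^\mu{}_\nu\,D(L_{\Lambda p}^{-1}\Lambda L_p)\,j^\nu(p,k)\,D(L_{\Lambda k}^{-1}\Lambda L_k)^\dagger,\label{cov}\\
(p-k)\cdot j=0,\qquad j^\mu(k,p)=j^\mu(p,k)^\dagger,\qquad j^\mu(p,p)=2p^\mu,\label{cons}\\
j^\mu(\tilde p,\tilde k)=j_\mu(p,k),\qquad \Theta\,j^\mu(p,k)^*\,\Theta^{-1}=j^\mu(p,k).\label{PT}
\end{gather}
Apply (\ref{cov}) with $\Lambda=L_p$ to the pair $(o,\Delta)$ and use conservation. This separates the Wigner rotation, as in~\cite{CS,Sk}:
\begin{equation}\label{j}
j(p,k)=\big[(p+k)\,E(\vec\Delta)+L_p\big(0,\vec T(\vec\Delta)\big)\big]D(R),\qquad \vec n\vec T=0 .
\end{equation}
The matrix $E$ contains the electric multipoles and $\vec T$ the magnetic ones. Since $E=(o+\Delta)\cdot j(o,\Delta)/4c^2$ is differentiable and even in $\vec\Delta$, we have $\|E-1\|/\chi\to0$ as $\chi\to0$.

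Let $(\vec e_x,\vec e_y,\vec n)$ be a right-handed frame. By covariance under rotations about $\vec n$, the matrix $E$ commutes with $\vec S\vec n$, and $T_x\pm iT_y$ shift its eigenvalue by $\pm1$. Hence, in an eigenbasis of $\vec S\vec n$,
\begin{equation}\label{sel}
E\ \text{is diagonal},\qquad (T_x)_{\sigma\sigma}=(T_y)_{\sigma\sigma}=0,\qquad |(T_x)_{\sigma\sigma'}|=|(T_y)_{\sigma\sigma'}| .
\end{equation}
The norms $\|E\|^2$ and $\|\vec T\|^2=2\|T_x\|^2$ depend on $\chi$ only.

As in~\cite{DK}, the quasipotential is the second-order amplitude with all particles on the mass shell:
\begin{align}
V(p,k)&=-\frac{4\pi\alpha}{Q^2}\;j^\mu(p,k)\otimes j_\mu(\tilde p,\tilde k)
=-\frac{4\pi\alpha}{Q^2}\sum_{\mu=0}^3 j^\mu(p,k)\otimes j^\mu(p,k)\nonumber\\
&=-\frac{4\pi\alpha}{Q^2}\Big\{2Z\otimes Z-4c^2E\otimes E+\sum_i T_i\otimes T_i\Big\}\,D(R)\otimes D(R).\label{V}
\end{align}
Here $\alpha>0$ and $Z=(p_0+k_0)E+\vec p\,\vec T$, so that $j^0=ZD(R)$. A running coupling can be absorbed in $E$ and $\vec T$. The amplitude~(6) of~\cite{DK} corresponds to $S=1$ and
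\begin{equation}\label{ABC}
E=A+B\,\frac{(\vec S\vec\Delta)^2}{\Delta_0+1},\qquad \vec T=iC\,[\vec\Delta\times\vec S].
\end{equation}
There $A,B,C$ are real polynomials in $\Delta_0$ that contain the dipole and quadrupole parameters $\lambda$ and $\kappa$, and the gluonium quasipotential has $A=C=1$, $B=0$.\footnote{We divide $A,B,C$ by $A_0=A|_{\chi=0}$, so that $4\pi\alpha=3g^2A_0^2$. The two spin-orbit terms are printed in~\cite{DK} without the factor $C$ that (\ref{V}) gives them. This makes no difference for $C=1$, and the instability proved below holds for either version.} The Kadyshevsky equation for a state of mass ${\cal M}$ (Eq.~(33) of the first paper in~\cite{Dv}, at equal masses) is
\begin{equation}\label{eq}
2p_0({\cal M}-2p_0)\,\Phi(p)=\frac1{(2\pi)^3}\int\frac{d^3k}{2k_0}\,V(p,k)\,\Phi(k).
\end{equation}
After division by $2p_0$ this is a symmetric eigenvalue problem in $L^2(d^3p)$. We denote its quadratic form by $h[\Phi]$, defined at first for $\Phi$ of bounded support. We call the equation {\it stable} if $h[\Phi]/\|\Phi\|^2$ is bounded below.

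The threshold is expressed through the light-front helicity amplitudes of one particle (see~\cite{BH} for $S=1$). For a future null vector $\ell$ define a unit vector $\vec\nu_\ell(p)$ by $L_p^{-1}\ell=(\ell\cdot p)\,(1,-\vec\nu_\ell(p))$, and put
\begin{equation}\label{w}
w_{\sigma\sigma'}(\chi,\eta)=\frac{\big|\xi_\sigma(\vec\nu_\ell(p))^\dagger\;\ell\cdot j(p,k)\;\xi_{\sigma'}(\vec\nu_\ell(k))\big|^2}{(\ell\cdot p)(\ell\cdot k)},\qquad e^\eta=\frac{\ell\cdot k}{\ell\cdot p}.
\end{equation}
This is invariant under Lorentz transformations and rescalings of $\ell$. We may therefore take $p=o$ and $\ell=(1,-\vec n\cos\theta-\vec e_x\sin\theta)$, for which
\begin{equation}\label{frame}
e^\eta=\cosh\chi+\sinh\chi\cos\theta,\qquad \ell\cdot j=(1+e^\eta)E+T_x\sin\theta .
\end{equation}
So (\ref{w}) does depend only on $\chi$ and $\eta$, and $|\eta|\le\chi$. Hermiticity gives $w_{\sigma\sigma'}(\chi,\eta)=w_{\sigma'\sigma}(\chi,-\eta)$. We write $w_\sigma=\sum_{\sigma'}w_{\sigma\sigma'}$ and $w=\sum_\sigma w_\sigma$. From (\ref{sel}) and (\ref{frame}),
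\begin{equation}\label{wtot}
w=2(1+\cosh\eta)\,\|E\|^2+\frac{\cosh\chi-\cosh\eta}{\sinh^2\chi}\,\|\vec T\|^2 .
\end{equation}
Now define the symmetric matrix with non-negative entries
\begin{equation}\label{Gamma}
\Gamma_{\sigma\sigma'}=\frac1{8\pi}\int_0^\infty d\chi\,\coth\frac\chi2\int_{-\chi}^{\chi}d\eta\;w_{\sigma\sigma'}(\chi,\eta).
\end{equation}
The integral of (\ref{wtot}) over $\eta$ is
$$4(\chi+\sinh\chi)\|E\|^2+2(\chi\cosh\chi-\sinh\chi)\|\vec T\|^2/\sinh^2\chi .$$
Therefore all entries of $\Gamma$ are finite exactly when
\begin{equation}\label{I}
{\cal I}=\int_0^\infty\Big[\cosh^2\frac\chi2\;\|E\|^2+\frac{\chi}{\sinh\chi}\,\|\vec T\|^2\Big]d\chi<\infty .
\end{equation}
In that case let $\rho>0$ be the largest eigenvalue of $\Gamma$ and put $\alpha_c=1/\rho$. If ${\cal I}=\infty$, put $\alpha_c=0$.

\medskip
\noindent{\bf Theorem 1.} {\it For every spin and every current, Eq.~(\ref{eq}) is stable if and only if $\alpha\le\alpha_c$. If ${\cal I}<\infty$ and $\alpha>\alpha_c$, it is unstable for each total angular momentum $J=0,1,2,\ldots$ separately.}

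\medskip
\noindent{\bf Theorem 2.} {\it For $0<\alpha<\alpha_c$ the form $h$ defines a self-adjoint operator. Its spectrum consists of $[2,\infty)$ and infinitely many levels below $2$, which have finite multiplicity and accumulate only at $2$. The lowest level is non-degenerate. It has $J=0$, and the parity and exchange symmetry of a $^1S_0$ state. The statements about the levels below $2$ hold for every current and every $\alpha>0$ if the momenta are restricted to a ball $p_0<p_*$, $p_*>1$.}
\medskip

The proof of Theorem~1 takes five steps.

(i) {\it The quasipotential preserves positive matrices.} We regard $\Phi_{\sigma_1\sigma_2}$ as a matrix, following the idea of Lieb's spin-reflection positivity~\cite{Lieb}, and write $\Phi=X\Theta/(\sqrt2\,p_0)$. The product $j^\mu\otimes j^\mu$ acts as $\Phi\mapsto j^\mu\Phi j^{\mu T}$, and (\ref{PT}) gives $\Theta j^{\mu T}=j^{\mu\dagger}\Theta$. With $\langle X,X'\rangle=\int d\Omega_p\tr X^\dagger X'$ we obtain
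\begin{gather}
h[\Phi]=\langle X,X\rangle-\alpha\langle X,KX\rangle,\qquad \|\Phi\|^2=\tfrac12\langle X,p_0^{-1}X\rangle,\label{h}\\
(KX)(p)=\frac1{16\pi^2}\int\frac{d\Omega_k}{p_0k_0\,Q^2}\sum_{\mu=0}^3 j^\mu(p,k)\,X(k)\,j^\mu(p,k)^\dagger .\label{K}
\end{gather}
All four terms have the same sign. So $K$ maps positive semidefinite functions to positive semidefinite ones. It is symmetric, and it commutes with $X\mapsto X^\dagger$ and with rotations. On a bounded region its kernel is at most ${\rm const}/|\vec p-\vec k|^2$, so its restriction to that region is compact.

We shall twice use the Perron--Frobenius argument for positive maps~\cite{PF}. Let $G(p_0)\ge0$ be bounded. Suppose that $GKG$ is bounded and that the top of its spectrum is an eigenvalue. The eigenspace is spanned by Hermitian functions. Split such a function pointwise into its positive and negative parts, $X=X_+-X_-$. Passing to $X_++X_-$ keeps the norm and raises the expectation of $GKG$ by $4\langle X_+,GKGX_-\rangle\ge0$. Hence $X_+$ and $X_-$ lie in the eigenspace. The rotational average of a non-zero positive element is non-zero, and at each $p$ it commutes with $\vec S\hat p$. So the eigenspace contains a non-zero function
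\begin{equation}\label{rad}
X(p)=\frac1{\sqrt{4\pi}\,p_0}\sum_\sigma f_\sigma(t)\,\Pi_\sigma(\hat p),\qquad f_\sigma\ge0,\qquad t=\ln p_0 .
\end{equation}

Put $t'=\ln k_0$ and $v=|\vec p|/p_0=(1-e^{-2t})^{1/2}$. Use $d\Omega_p=|\vec p|\,p_0\,dt\,d\hat p$, and replace the angle between $\vec p$ and $\vec k$ by $\chi$. For functions (\ref{rad}) this gives $\langle X,X\rangle=\int v|f|^2dt$ and
\begin{gather}
\langle X,KX\rangle=(f,bf)\equiv\sum_{\sigma\sigma'}\iint f_\sigma(t)\,b_{\sigma\sigma'}(t,t')\,f_{\sigma'}(t')\,dt\,dt',\nonumber\\
b_{\sigma\sigma'}=\frac1{8\pi}\int_{\chi_-}^{\chi_+}d\chi\,\coth\frac\chi2\;W_{\sigma\sigma'},\qquad
W_{\sigma\sigma'}=\frac{\sum_\mu|\xi_\sigma(\hat p)^\dagger j^\mu\,\xi_{\sigma'}(\hat k)|^2}{2p_0k_0}.\label{b}
\end{gather}
Here $\cosh\chi_\pm=p_0k_0\pm|\vec p||\vec k|$, $\chi_-\ge|t-t'|$, and $b_{\sigma\sigma'}(t,t')=b_{\sigma'\sigma}(t',t)\ge0$.

(ii) {\it Comparison with the light-front amplitudes.} With $\eta=t'-t$ we claim that
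\begin{gather}
\textstyle\sum_{\sigma\sigma'}W_{\sigma\sigma'}\le w,\label{c1}\\
W_{\sigma\sigma'}\to w_{\sigma\sigma'}\quad\text{as }t,t'\to\infty\text{ at fixed }\chi,\eta,\label{c2}\\
W_{\sigma\sigma'}\le w_{\sigma\sigma'}+O\big(w_\sigma/k_0+w/p_0\big)\quad\text{for }p_0\ge k_0 .\label{c3}
\end{gather}
The last bound is uniform in $\chi$.

Choose $\vec e_x$ so that the part of $\vec p$ transverse to $\vec n$ is $z\vec e_x$ with $z\ge0$. Then $Z=(p_0+k_0)E+zT_x$, and $\vec e_y$ is orthogonal to $\vec p$ and $\vec k$. Since $R\tilde k=L_\Delta^{-1}\tilde p$, the vector $R\vec k$ also has transverse part $z\vec e_x$. Let $\xi=\xi_\sigma(\hat p)$, $\xi'=\xi_{\sigma'}(R\hat k)$ and $\langle O\rangle=\xi^\dagger O\xi'$. Inserting (\ref{j}) in the identity $\sum_\mu|x^\mu|^2=2|x^0|^2-x^*\!\cdot x$ gives
\begin{equation}\label{W}
p_0k_0W_{\sigma\sigma'}=\frac12\sum_\pm|\langle Z\mp T_y\rangle|^2-2c^2|\langle E\rangle|^2+\frac12\Big(|\langle T_x\rangle|^2-|\langle T_y\rangle|^2\Big).
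\end{equation}
The vectors $\ell_\pm=(1,\pm\vec e_y)$ are null, and
$$\ell_\pm\cdot p=p_0,\qquad \ell_\pm\cdot k=k_0,\qquad \ell_\pm\cdot j=(Z\mp T_y)D(R).$$
Hence $\|Z\mp T_y\|^2=p_0k_0w$. Summing (\ref{W}) over $\sigma,\sigma'$ cancels the last bracket and proves (\ref{c1}).

The axis $\vec\nu_{\ell_\pm}(p)=(\vec p\mp\vec e_y)/p_0$ makes the angle $\arcsin(1/p_0)$ with $\hat p$, and likewise at $k$. Turning an axis through an angle $\delta$ changes $\xi_\sigma$ by $O(\delta)$, up to a phase. In the first term of (\ref{W}), turn first the axis at $p$ and then the axis at $k$ into the light-front axes. The first turn costs $O(p_0k_0w/p_0)$. After it the row vector acting on $\xi'$ has squared length $p_0k_0w_\sigma$, so the second costs $O(p_0k_0w_\sigma/k_0)$. The first term is therefore
\begin{equation}\label{first}
p_0k_0\big[w_{\sigma\sigma'}+O(w_\sigma/k_0+w/p_0)\big].
\end{equation}
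The other terms of (\ref{W}) stay bounded at fixed $\chi$, which proves (\ref{c2}).

The second term of (\ref{W}) is not positive, so for (\ref{c3}) only the last bracket remains. Put $U=\sqrt{1+z^2}$. Since $z\le|\vec k|\le|\vec p|$, we have $1\le U\le k_0$, $z/|\vec p|\le U/p_0$ and $z/|\vec k|\le U/k_0$. Turning each of $\hat p$ and $R\hat k$ to the nearer of $\pm\vec n$, we find unit eigenvectors $\zeta,\zeta'$ of $\vec S\vec n$ with
$$|\xi-\zeta|\lesssim U/p_0,\qquad |\xi'-\zeta'|\lesssim U/k_0 .$$
Let $r=|\zeta^\dagger T_x|=|\zeta^\dagger T_y|$. By (\ref{sel}), corresponding rows of $E$ and $T_x$ are orthogonal. Thus $U^2\|T_x\|^2\le\|Z\|^2+\|T_y\|^2=p_0k_0w$, and
$$U^2r^2\le|\zeta^\dagger Z|^2+|\zeta^\dagger T_y|^2=\frac12\sum_\pm|\zeta^\dagger(Z\mp T_y)|^2\lesssim p_0k_0\Big(w_\sigma+\frac{U^2}{p_0^2}\,w\Big).$$
In the last step $\zeta$ was replaced by $\xi_\sigma(\vec\nu_{\ell_\pm}(p))$, which is within $O(U/p_0)$ of it. Also $|\zeta^\dagger T_x\zeta'|=|\zeta^\dagger T_y\zeta'|$ by (\ref{sel}). Replacing $\xi$ by $\zeta$ and then $\xi'$ by $\zeta'$, we get
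$$\Big||\langle T_x\rangle|^2-|\langle T_y\rangle|^2\Big|\lesssim\|T_x\|^2\frac U{p_0}+r^2\frac U{k_0}\lesssim p_0k_0\Big(\frac w{p_0}+\frac{w_\sigma}{k_0}\Big).$$
Together with (\ref{first}) this proves (\ref{c3}).

(iii) {\it Boundedness of $K$.} Let ${\cal I}<\infty$. By (\ref{c1}) the kernel (\ref{K}) has operator norm at most $w/(8\pi^2Q^2)$. At fixed $p$ we have $d\Omega_k=\sinh^2\chi\,d\chi\,d\vec n$ and $e^\eta=\cosh\chi+vx\sinh\chi$, where $x=\hat p\vec n$. By convexity the integrals of $e^{-\eta}$ and $e^{-2\eta}$ over $-1\le x\le1$ are largest at $v=1$. There they equal $2\chi/\sinh\chi$ and $2$. By (\ref{wtot}),
$$e^{-\eta}w\le(1+e^{-\eta})^2\|E\|^2+e^{-\eta}\|\vec T\|^2/2c^2 .$$
Consequently
\begin{equation}\label{schur}
\int d\Omega_k\,\frac{p_0}{k_0}\,\frac{w}{8\pi^2Q^2}=\frac1{4\pi}\int_0^\infty d\chi\,c^2\int_{-1}^1dx\,e^{-\eta}w\le\frac2\pi\,{\cal I}.
\end{equation}
Schur's test with the function $1/p_0$ gives $\|K\|\le2{\cal I}/\pi$. The same bound applies to the part of the kernel with $\chi$ in any given set, with (\ref{I}) restricted to that set. So $K$ is the norm limit of its parts with $1/m\le\chi\le m$. Each such part becomes a Hilbert--Schmidt operator when multiplied on one side by the indicator of a ball. Hence $K$ times the indicator of a ball is compact. In the radial variables (\ref{schur}) implies
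\begin{equation}\label{row}
\sum_{\sigma\sigma'}\int_0^\infty b_{\sigma\sigma'}(t,t')\,dt'\le\frac2\pi\,{\cal I}\,v(t).
\end{equation}

(iv) {\it Instability for $\alpha>\alpha_c$.} Define
$$a_{\sigma\sigma'}(\eta)=\frac1{8\pi}\int_{|\eta|}^\infty d\chi\,\coth\frac\chi2\;w_{\sigma\sigma'}(\chi,\eta),\qquad\text{so that}\quad\int a(\eta)\,d\eta=\Gamma .$$
Choose a unit vector $y$ with non-negative components and $\alpha\,y^T\Gamma y>1$. If ${\cal I}=\infty$, take all its components equal. In (\ref{rad}) let $f=y$ for $t_1\le t\le t_1+l$ and $f=0$ elsewhere. As $t_1\to\infty$, we have $\langle X,X\rangle\to l$, $\|\Phi\|\to0$, $\chi_-\to|\eta|$ and $\chi_+\to\infty$. By (\ref{c2}) and Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{t_1\to\infty}\,\langle X,KX\rangle\ge l\int_{-l}^{l}\Big(1-\frac{|\eta|}l\Big)\,y^Ta(\eta)y\,d\eta .
\end{equation}
By monotone convergence the right side exceeds $l/\alpha$ for large $l$. For such $l$, $h[\Phi]/\|\Phi\|^2\to-\infty$.

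Multiplying $X$ by $\sqrt{4\pi}\,Y_{Jm}(\hat p)$ gives a state of angular momentum $J$. It inserts $P_J(\hat p\hat k)$ under the integral in (\ref{b}). This factor is bounded by one and tends to one at fixed $\chi$. For ${\cal I}<\infty$, (\ref{c1}) permits dominated convergence, and (\ref{fatou}) holds again.

(v) {\it Stability for $\alpha\le\alpha_c$.} Let ${\cal I}<\infty$. By (\ref{h}) it is enough to find $C_0>0$ such that
\begin{equation}\label{main}
\langle X,KX\rangle\le\rho\,\langle X,X\rangle+C_0\,\langle X,p_0^{-1}X\rangle .
\end{equation}
We need to prove this only for functions (\ref{rad}) of bounded support. Indeed, let $G=(\rho+C_0/p_0)^{-1/2}$ inside a ball and $G=0$ outside. If (\ref{main}) failed in that ball, the top eigenvalue of the compact operator $GKG$ would exceed one. By step (i) it would then fail for a function (\ref{rad}).

Write $f=f^<+f^>$ for the parts with $t<1$ and $t\ge1$, extended by zero to the whole line. Put ${\cal N}=\langle X,p_0^{-1}X\rangle=\int ve^{-t}|f|^2dt$. Then $\int v|f^<|^2dt$ and $\int e^{-t}|f^>|^2dt$ are both $O({\cal N})$.

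Let $y$ now be the sum of the Perron vectors of the irreducible blocks of $\Gamma$. All $y_\sigma$ are positive, and $(\Gamma y)_\sigma\le\rho y_\sigma$. Expanding the square below, as in the ground-state representation of~\cite{FLS}, shows that
\begin{align}
{\cal E}&\equiv\rho\int|f^>|^2dt-\sum_{\sigma\tau}\iint f^>_\sigma(t)\,a_{\sigma\tau}(t'-t)\,f^>_\tau(t')\,dt\,dt'\nonumber\\
&\ge\frac12\sum_{\sigma\tau}y_\sigma y_\tau\iint_{\mathbb R^2}a_{\sigma\tau}(t'-t)\Big(\frac{f^>_\sigma(t)}{y_\sigma}-\frac{f^>_\tau(t')}{y_\tau}\Big)^2dt\,dt'.\label{E}
\end{align}
Up to a constant factor, $f^>_\sigma(t)^2$ is at most the square in (\ref{E}) plus $f^>_\tau(t')^2$. Hence
\begin{equation}\label{Z}
{\cal Z}\equiv\sum_{\sigma\tau}\iint_{t'\ge0}e^{-t'}a_{\sigma\tau}(t'-t)\,f^>_\sigma(t)^2\,dt\,dt'\lesssim{\cal E}+{\cal N}.
\end{equation}
Integrating (\ref{c3}) over $\chi$ gives, for $t\ge t'\ge0$,
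\begin{equation}\label{ba}
b_{\sigma\sigma'}(t,t')-a_{\sigma\sigma'}(t'-t)\lesssim e^{-t'}\sum_\tau a_{\sigma\tau}(t'-t)+e^{-t}\sum_{\tau\tau'}a_{\tau\tau'}(t'-t).
\end{equation}
By symmetry, the difference between $(f^>,bf^>)$ and the double integral in the first line of (\ref{E}) is twice the contribution of $t\ge t'$. The first term on the right of (\ref{ba}) contributes $O(\sqrt{{\cal ZN}})$ by the Cauchy--Schwarz inequality. The second contributes $O({\cal N})$ by $e^{-t}\le e^{-(t+t')/2}$ and Young's inequality. Thus
$$(f^>,bf^>)\le\rho\int|f^>|^2dt-{\cal E}+O\big(\sqrt{{\cal ZN}}+{\cal N}\big).$$

For the terms with $f^<$, (\ref{row}) and (\ref{ba}) give respectively
$$\sum_{\sigma\sigma'}\iint b_{\sigma\sigma'}\,f^<_{\sigma'}(t')^2\,dt\,dt'\lesssim{\cal N},\qquad
\sum_{\sigma\sigma'}\iint_{t'<1}b_{\sigma\sigma'}\,f^>_\sigma(t)^2\,dt\,dt'\lesssim{\cal Z}+{\cal N}.$$
By the Cauchy--Schwarz inequality, $(f^<,bf^<)\lesssim{\cal N}$ and $(f^>,bf^<)\lesssim\sqrt{({\cal Z}+{\cal N}){\cal N}}$. Also $1-v\le e^{-2t}$, so $\int|f^>|^2dt\le\langle X,X\rangle+O({\cal N})$. Collecting these bounds and using (\ref{Z}), we find a constant $C_1$ such that
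$$\rho\langle X,X\rangle-\langle X,KX\rangle\ge{\cal E}-C_1\sqrt{({\cal E}+{\cal N}){\cal N}}\ge-\big(1+\tfrac14C_1^2\big){\cal N}.$$
This is (\ref{main}), and Theorem~1 is proved.

\medskip
We turn to Theorem~2. For $\alpha<\alpha_c$, (\ref{main}) and step (iii) give
$$(1-\alpha\rho)\langle X,X\rangle-2\alpha C_0\|\Phi\|^2\le h[\Phi]\le(1+\alpha\|K\|)\langle X,X\rangle .$$
So $h$ is closed on the domain $\langle X,X\rangle<\infty$ and defines a self-adjoint operator $H$. The form of $H-{\cal M}$ is $\langle X,(1-{\cal M}/2p_0-\alpha K)X\rangle$.

Let $P$ be the indicator of $p_0>p_1$. Then $K-PKP$ is compact, and $PKP\le(\rho+C_0/p_1)P$. For ${\cal M}<2$ and large $p_1$, the function $1-{\cal M}/2p_0-\alpha(\rho+C_0/p_1)P$ has a positive lower bound. The form of $H-{\cal M}$ is then non-negative on a subspace of finite codimension. Thus the spectrum below $2$ is discrete.

For ${\cal M}\ge2$ take normalized $\Phi_m$ supported in $|2p_0-{\cal M}|<1/m$. The corresponding $X_m$ tend weakly to zero and are supported in a fixed ball, so $(1-{\cal M}/2p_0-\alpha K)X_m\to0$ in norm. Then $(H-{\cal M})\Phi_m\to0$ in the dual of the form domain, and ${\cal M}$ lies in the spectrum.

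Next take $\Phi=\varepsilon^{-3/2}\varphi(\vec p/\varepsilon)\,\Theta/\sqrt{2S+1}$, with $\varphi$ smooth and of bounded support. As $\vec p,\vec k\to0$ we have $j^\mu\to2o^\mu$ and $Q^2/|\vec p-\vec k|^2\to1$ uniformly. Hence
$$\frac{h[\Phi]-2\|\Phi\|^2}{\varepsilon}\longrightarrow-\frac{\alpha}{2\pi^2}\iint\frac{\varphi(\vec p)^*\varphi(\vec k)}{|\vec p-\vec k|^2}\,d^3p\,d^3k\qquad(\varepsilon\to0).$$
The limit is the Coulomb form, which is negative definite. For small $\varepsilon$ the left side is therefore negative definite on any given finite-dimensional space of functions $\varphi$. So there are infinitely many levels below $2$. With a cut-off $p_*$ the operator $K$ is compact, and the same conclusions about the levels hold for all currents and all $\alpha>0$.

Let ${\cal M}_0<2$ be the lowest level, with or without a cut-off, and let $G=(1-{\cal M}_0/2p_0)^{-1/2}$. Then $\alpha GKG\le1$, and the ground states are the functions $GX$ with $X=\alpha GKGX$. We claim that a non-zero solution $X\ge0$ is positive definite almost everywhere.

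Let ${\cal L}(p)$ be the null space of $X(p)$. For $\xi\in{\cal L}(p)$, the equation expresses $0=\xi^\dagger X(p)\xi$ as an integral of $\sum_\mu|X(k)^{1/2}j^\mu(k,p)\xi|^2$ with a positive weight. Hence, for almost all pairs,
\begin{equation}\label{null}
j^\mu(k,p)\,{\cal L}(p)\subset{\cal L}(k),\qquad j^\mu(p,k)\,{\cal L}(k)\subset{\cal L}(p).
\end{equation}
Near the diagonal $j^0$ is invertible, so there ${\cal L}(k)=j^0(k,p){\cal L}(p)$. Therefore ${\cal L}$ agrees almost everywhere with a continuous field of subspaces of constant dimension. For this field (\ref{null}) holds for all pairs.

Contraction with $(p+k)_\mu$ gives $E\,D(R)\,{\cal L}(k)\subset{\cal L}(p)$. Divide the geodesic from $k$ to $p$ into $m$ equal parts and apply this to each part. The rotation $R(p,k)$ is the Wigner rotation of the boost along that geodesic, so the rotations of the parts multiply to $R(p,k)$. The factors $E$ drop out as $m\to\infty$, because $m\|E-1\|\to0$. Hence $D(R(p,k)){\cal L}(k)={\cal L}(p)$. Since $R(p,o)=1$, the subspace ${\cal L}$ is constant and invariant under all $D(R(p,k))$. These rotations form a conjugation-invariant set with non-central elements, so they generate $SU(2)$. As $D$ is irreducible and $X\ne0$, we get ${\cal L}=0$, which is the claim.

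By step (i), the parts $X_\pm$ of a Hermitian solution are solutions. Since $X_+X_-=0$, the claim forces one of them to vanish. So every non-zero Hermitian solution is definite, and no two are orthogonal. The ground state is therefore unique, and we may take $X>0$.

Rotations, the reflection $X(p)\mapsto X(\tilde p)$, and the map $X(p)\mapsto\Theta X(\tilde p)^T\Theta^{-1}$ are unitary, commute with $K$, and preserve positivity. Hence they fix the ground state. The last map is $(-1)^{2S}$ times the exchange $\Phi(p)\mapsto\Phi(\tilde p)^T$. This proves Theorem~2.

\medskip
For gluonium the lowest level is thus $0^{++}$, and for a fermion--antifermion pair it is $0^{-+}$.\footnote{All functions (\ref{rad}) have exchange symmetry $(-1)^{2S}$. The threshold and the ground state are therefore the same for identical bosons in a colour singlet. The ordering agrees with the path-integral arguments given for QCD in~\cite{West}.} Its wave function has the form (\ref{rad}) with $f_\sigma=f_{-\sigma}>0$, and it obeys the exact radial system
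\begin{equation}
v(t)\Big(1-\frac{{\cal M}_0}2e^{-t}\Big)f_\sigma(t)=\alpha\sum_{\sigma'}\int_0^\infty b_{\sigma\sigma'}(t,t')f_{\sigma'}(t')\,dt'.
\end{equation}

As a first application, {\it $\alpha_c=0$ for every point-like current of any spin.} Point-like means that $j^\mu={\cal U}(p)^\dagger{\cal P}^\mu(p,k)\,{\cal U}(k)$, where ${\cal P}^\mu$ is a polynomial and ${\cal U}(p)$ is obtained from ${\cal U}(o)$ by the boost $L_p$ in a finite-dimensional representation of $SL(2,C)$. This covers local vertices in the Dirac, Proca, Duffin--Kemmer, Bargmann--Wigner and Weinberg formalisms. To prove it, take $p=(c,-s\vec n)$ and $k=(c,s\vec n)$. Then $j^0=2cE$. Its entries are finite sums of exponentials $e^{m\chi/4}$ with integer $m$. They are even in $\chi$ by (\ref{PT}), and the diagonal ones equal $2$ at $\chi=0$. The leading exponent of a diagonal entry is therefore non-negative. So $c\|E\|$ stays away from zero at large $\chi$, and ${\cal I}=\infty$.

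For the amplitude of~\cite{DK} this can be seen directly. The non-zero polynomial $A$ is an eigenvalue of $E$, so ${\cal I}=\infty$. {\it The equation has no lowest level for any $g\ne0$, $\lambda$ and $\kappa$.} The trial functions of step (iv) are in this case pure $^1S_0$ states. On them $D(R)\otimes D(R)$ acts trivially, and the terms linear in $\vec T$ have zero expectation by (\ref{sel}). The conclusion is thus independent of the Wigner rotations and of the coefficient of the spin-orbit terms.\footnote{In Eq.~(3.12) of~\cite{DK2} the first factor $2p_0$ of (\ref{eq}) is replaced by a constant. With $\Phi=X\Theta/\sqrt{2p_0}$ in $L^2(d\Omega)$, this replaces $K$ by a multiple of $\sqrt{p_0}\,K\sqrt{p_0}$. The attraction in step (iv) then gains a factor of at least $e^{t_1}$. With the full quasipotential (\ref{V}), that equation is unstable for all $\alpha>0$ whatever the form factors.}

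As a second application we evaluate $\alpha_c$ for $S=1$, with $A,B,C$ in (\ref{ABC}) arbitrary real form factors and $A=1$ at $\chi=0$. We use the Cartesian representation, in which $(\vec S\vec e)\vec x=i\,\vec e\times\vec x$, and the frame (\ref{frame}). Put
$$u=\frac{1+\cosh\eta}{1+\cosh\chi},\qquad A'=A+2s^2B .$$
Then
\begin{equation}\label{M}
e^{-\eta/2}\,\ell\cdot j=2c\Big[\sqrt u\,\big(A'-2s^2B\,\vec n\vec n^{\,T}\big)+C\sqrt{1-u}\;\vec e_y\times\Big].
\end{equation}
The axes $\vec\nu=\vec\nu_\ell(p)$ and $\vec\nu\,'=\vec\nu_\ell(k)$ lie in the plane of $\vec e_x$ and $\vec n$, at angles $\theta$ and $\theta'$ to $\vec n$. The boost gives $\sin\theta'=e^{-\eta}\sin\theta$ and $\cos\theta'=e^{-\eta}(\sinh\chi+\cosh\chi\cos\theta)$. Hence $\theta\ge\theta'$ and
\begin{gather*}
\cos(\theta-\theta')=2u-1,\qquad s^2\sin\theta\sin\theta'=1-u,\\
s^2\sqrt u\,\sin(\theta+\theta')=\sqrt{1-u}\,\sinh\eta .
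\end{gather*}
The helicity-zero vector at $p$ is $\vec\nu$, and the helicities $\pm1$ span the plane of $\vec e_y\times\vec\nu$ and $\vec e_y$. The same holds at $k$. Since (\ref{M}) is real, $w_{-\sigma,-\sigma'}=w_{\sigma\sigma'}$. Taking its matrix elements between these vectors, we obtain
\begin{align}
\Gamma_L&\equiv\Gamma_{00}=\av{u\,[A+2(1-u)(B+C-A)]^2},\nonumber\\
\Gamma_X&\equiv2\Gamma_{01}=\av{(1-u)\,[C+2u(A-C+s^2B)+B\sinh\eta]^2},\\
\Gamma_T&\equiv\Gamma_{11}+\Gamma_{1,-1}=\tfrac12\av{uA'^2+u\,[A'+2(1-u)(C-A'-B)]^2},\nonumber
\end{align}
where $\av{\psi}=(2\pi)^{-1}\int_0^\infty d\chi\,c^2\coth(\chi/2)\int_{-\chi}^\chi d\eta\,\psi$. The Perron vector may be taken even in $\sigma$, which leaves a $2\times2$ matrix. The result is
\begin{equation}\label{S1}
\frac1{\alpha_c}=\frac{\Gamma_L+\Gamma_T}2+\sqrt{\frac{(\Gamma_L-\Gamma_T)^2}4+\frac{\Gamma_X^2}2}\ .
\end{equation}

For the gluonium quasipotential with a common form factor, $A=C=F(\chi)$ and $B=0$. Then $\Gamma_L=\Gamma_T=\av{uF^2}$ and $\Gamma_X=\av{(1-u)F^2}$. For a scalar particle $w=4c^2uF^2$. For the Dirac current $F\bar u\gamma^\mu u$, the matrix $e^{-\eta/2}\ell\cdot j$ equals $2Fe^{-i(\theta-\theta')S_y}$, so $w_{\sigma\sigma'}=4F^2\delta_{\sigma\sigma'}$. The three cases are compared in the Table.

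\begin{center}
Table. {\it The weight $\Xi$ in $\displaystyle\alpha_c^{-1}=\frac1{2\pi}\int_0^\infty F^2\,\Xi\,\coth\frac\chi2\,d\chi$.}\\
\vspace*{4mm}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|c|l||}
\hline\hline
$S$&$E$&$\vec T$&$\Xi(\chi)$\\
\hline
$0$&$F$&$0$&$\chi+\sinh\chi$\\
$1/2$&$F/c$&$2iF[\vec\Delta\times\vec S]/c$&$2\chi$\\
$1$&$F$&$iF[\vec\Delta\times\vec S]$&$\chi+\sinh\chi+(\chi\cosh\chi-\sinh\chi)/\sqrt2$\\
\hline\hline
\end{tabular}
\end{center}

For example, take $S=1$ and the monopole form factor $F=(1+Q^2/4)^{-1}=c^{-2}$. The integrals of $\chi$, $\sinh\chi$ and $\chi\cosh\chi$ with the weight $c^{-4}\coth(\chi/2)$ are $\pi^2/2-2$, $4$ and $\pi^2/2+2$. Thus
\begin{equation}
\alpha_c=\frac{3g_c^2}{4\pi}=\frac{4\pi}{\pi^2+4+(\pi^2-4)/\sqrt2}\approx0.70 .
\end{equation}

These results show how far the likeness between spinor and vector particles, noticed in~\cite{DK}, extends. The positivity (\ref{K}) and the symmetry of the ground state are common to all spins. The stability conditions differ. For the Dirac current $\alpha_c>0$ exactly when $\int^\infty F^2\ln Q^2\,dQ^2/Q^2$ converges. For the vector current of~\cite{DK} the condition is the convergence of $\int^\infty F^2\,dQ^2$. A logarithmically running coupling, $F^2\sim1/\ln Q^2$, meets neither.

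Finally, the theorems concern Eq.~(\ref{eq}) with the second-order quasipotential (\ref{V}), for two constituents with the same mass and the same current. They are not statements about the underlying field theory. A different continuation off the energy shell can change the threshold. Annihilation, contact and confining terms, which are also absent from the amplitude of~\cite{DK}, have not been included.

\end{document}
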